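\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}

\title{\bf Exceptional values of slice regular functions\\ over division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

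\begin{document}
\maketitle

\begin{abstract}
The Casorati-Weierstrass theorem for quaternionic and octonionic slice regular functions is sharpened to a great Picard theorem valid at all essential singularities, real or not: the exceptional values lie on finitely many spheres or affine subspaces of codimension at least two. The exceptional sets at real singularities and the images of entire functions are then characterized completely. In particular, an entire function that omits finitely many values omits at most $5$ quaternions or $13$ octonions. At nonreal singularities the corresponding numbers are $7$ and $15$. All four bounds are attained. In addition, the points at which a slice regular function is open are determined exactly.
\end{abstract}

\section{Introduction}

The subject of this work is the set of values that a slice regular function can fail to take. The algebra $A$ is either $\hh$ or $\oo$, and $n\in\{4,8\}$ is its real dimension.

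Slice regularity was defined by Gentili and Struppa~\cite{advances,rocky} and recast in terms of stem functions by Ghiloni and Perotti~\cite{perotti}. In~\cite{division}, Ghiloni, Perotti and Stoppato used reciprocals to obtain a minimum modulus principle, an open mapping theorem and a Casorati-Weierstrass theorem over both algebras. According to the last result, the values taken near an essential singularity are dense in $A$.

More is known at real singularities and for entire functions. Bisi and Winkelmann~\cite{bw} proved that the values omitted by a nonconstant entire function lie in a real affine hyperplane, over $\hh$ and over $\oo$. Over $\hh$, they reached the same conclusion at a real essential singularity, and they showed that any affine $2$-plane can be omitted. They asked whether four general quaternions can be omitted. Ren and Zhao~\cite{renzhao} answered in the negative, so the values omitted by a nonconstant quaternionic entire function lie in a $2$-plane. Hu and Luan~\cite{huluan} proved a second main theorem for quaternionic targets in general position. These results constrain the omitted set, but do not tell which sets occur. We solve this problem over both algebras, and we also treat nonreal singularities, where the conclusion of~\cite{bw} turns out to fail.

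Section~\ref{sec:prelim} fixes the notation and recalls the Lorentzian description of round spheres in $A\cup\{\infty\}$.

Section~\ref{sec:open} deals with values missed near a regular point. It gives a necessary and sufficient condition for openness at a point. The minimum modulus principle follows, without the additional assumptions made in~\cite{division}. The later sections do not depend on this one.

Section~\ref{sec:units} provides our analytic tool: near an isolated singularity, a holomorphic square root of a sum of zero-free functions is again such a sum.

In Section~\ref{sec:picard} we prove the first main result, theorem~\ref{thm:picard}. At any essential singularity, the exceptional values lie on at most $n+1$ spheres or affine subspaces of dimension at most $n-2$, and at most $2n-1$ of these values are isolated. Examples show that $n-2$ and $2n-1$ are optimal.

Section~\ref{sec:entire} contains the second main result, theorem~\ref{thm:classification}. It characterizes the images of entire functions and the exceptional sets at real singularities. Over $\hh$, the possible images form a short explicit list. Over $\oo$, the hyperplane of~\cite{bw} is replaced by a subspace of codimension two, which is best possible. A finite omitted set has at most $2n-3$ elements, and this is also best possible. For nonreal singularities we do not obtain a characterization, but only the structure theorem and the sharp bounds just mentioned.

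\section{Preliminaries}\label{sec:prelim}

Let $\s=\{J\in A\,|\,J^2=-1\}$. For $J\in\s$, set $\phi_J(\alpha+\ii\beta)=\alpha+\beta J$ and $\cc_J=\phi_J(\cc)$. An open set $D\subseteq\cc$, invariant under conjugation, determines the \emph{circular} set $\OO=\bigcup_J\phi_J(D)$. It is a \emph{slice domain} if $D$ is connected and meets $\rr$. It is a \emph{product domain} if $D$ consists of two conjugate components, disjoint from $\rr$. For $y=\alpha+\beta J$, we write $\s_y=\alpha+\beta\s$ and $\Delta_y(x)=(x-\alpha)^2+\beta^2$.

Let $A_\cc=A+\ii A$ be the complexification of $A$. For $a=a_1+\ii a_2\in A_\cc$ and $J\in\s$, put $a_J=a_1+Ja_2$. Since $J(Ja_2)=-a_2$,
\begin{equation}\label{eq:scalar}
(\lambda a)_J=\phi_J(\lambda)\,a_J\qquad\text{for all }\lambda\in\cc.
\end{equation}
For a holomorphic map $F$ with values in the complexification of a real vector space, set $F^*(z)=\overline{F(\bar z)}$. We call $F$ \emph{real} if $F^*=F$. A function $f:\OO\to A$ is \emph{slice regular}, in symbols $f\in\mc{SR}(\OO)$, if
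\[f(\phi_J(z))=F(z)_J\qquad(z\in D,\ J\in\s)\]
for a real holomorphic map $F:D\to A_\cc$, its \emph{stem function}~\cite{perotti}. It is \emph{entire} if $\OO=A$.

We extend the Euclidean product $\langle\cdot,\cdot\rangle$ of $A$ complex bilinearly and set $Q(a)=\langle a,a\rangle$. Then $Q(F)$ is the stem function of the \emph{normal function} $N(f)$, and $Q(F)=|f|^2$ at real points. The next fact is well known, see~\cite[theorem 17]{perotti} and~\cite[proposition 2.2]{bw}.

\begin{lemma}\label{lem:zero}
Let $a\in A_\cc\setminus\{0\}$. The equation $a_J=0$ has a solution $J\in\s$ if, and only if, $Q(a)=0$. The solution is then unique, namely $J(a)=-a_1a_2^{-1}$. Hence $f$ takes the value $c\in A$ on $\alpha+\beta\s$ if, and only if, $Q(F(\alpha+\ii\beta)-c)=0$.
\end{lemma}

\begin{proof}
We have $Q(a)=|a_1|^2-|a_2|^2+2\ii\langle a_1,a_2\rangle$. Either condition forces $a_2\neq0$, and either one says that $-a_1a_2^{-1}$ has modulus $1$ and real part $0$.
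\end{proof}

Next, we recall the classical model of M\"obius geometry. Let $V=A\oplus\rr^2$ carry the quadratic form $q(x,s,t)=|x|^2-st$, of signature $(n+1,1)$, with bilinear form $[\cdot,\cdot]$. Both are extended to the complexification $V_\cc$. A nonzero $w\in V$ is \emph{null} if $q(w)=0$ and \emph{timelike} if $q(w)<0$. The null lines correspond to the points of $A\cup\{\infty\}$ through
\[p_c=(c,1,|c|^2),\qquad p_\infty=(0,0,1).\]
For a real subspace $W\subseteq V$, let $S(W)=\{c\in A\cup\{\infty\}\,|\,p_c\in W\}$. We will use the following standard facts.
\begin{itemize}
\item Two null vectors are orthogonal only if they are proportional. A null vector is never orthogonal to a timelike one.
\item Every subspace $W$ is of one of three kinds. If $W$ is \emph{spacelike} (positive definite, possibly $0$), then $S(W)$ is empty. If $W$ is degenerate, then $S(W)$ is a point. If $W$ is \emph{Lorentzian} (it contains a timelike vector), then $V=W\oplus W^\perp$, the space $W^\perp$ is spacelike and $S(W)$ is a round sphere of dimension $\dim W-2$.
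\item Every round sphere arises in this way. A sphere of dimension $0$ is a pair of points, one of dimension $-1$ is empty, and one through $\infty$ is an affine subspace with $\infty$ added. The isometries of $V$ act transitively on $A\cup\{\infty\}$, by M\"obius transformations.
\end{itemize}
Our results are phrased in terms of the following notion.

\begin{definition}
A \emph{configuration} $(K;W_1,\ldots,W_r)$ consists of real subspaces $K\subset W_j\subseteq V$ such that each $W_j\setminus K$ contains a null vector and the sum of the spaces $W_j/K$ in $V/K$ is direct. Its \emph{dimension} is that of $W=W_1+\cdots+W_r$ and its \emph{support} is
\[\big(S(W_1)\cup\cdots\cup S(W_r)\big)\setminus S(K).\]
It is \emph{spacelike} if $K$ is, and \emph{simple} if $\dim W_j/K=1$ for all $j$.
\end{definition}

\begin{remark}\label{rmk:count}
Let $E\subseteq A$ be such that $E\cup\{\infty\}$ is the support of a configuration. Every isolated point of $E$ lies in a finite $S(W_j)$, which has at most $\min(2,\dim W_j)$ elements. Moreover, one of the sets $S(W_j)$ contains $\infty$. Thus $E$ has at most $2r-1$ isolated points, and at most $\dim W-1$ if $K=0$.
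\end{remark}

\subsection*{Convention}
{\bf Unless an algebra is named, statements, proofs and examples apply both to $A=\hh$ (with $n=4$) and to $A=\oo$ (with $n=8$). We fix an orthonormal basis $e_1,\ldots,e_n$ of $A$.}

\section{Points of openness of slice regular functions}\label{sec:open}

We say that $f$ is \emph{open at} $x_0$ if it maps each neighbourhood of $x_0$ onto a neighbourhood of $f(x_0)$. The open mapping theorem~\cite[theorem 5.7]{division} was completed in~\cite{orientation} over $\hh$ and in~\cite{ocs} over $\oo$. Those works establish openness away from the closure of the union of the spheres on which $f$ is constant, and away from the \emph{wings}, which are the fibres $f^{-1}(c)$ with $N(f-c)\equiv0$. The next criterion decides the question at every point.

\begin{theorem}\label{thm:open}
Let $\OO$ be a slice domain or a product domain and let $f\in\mc{SR}(\OO)$ be nonconstant. Then $f$ is open at all real points. For $x_0\in\OO\setminus\rr$ and $c=f(x_0)$, write
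\[f-c=\Delta_{x_0}^m\,g,\]
where $m\geq0$ and $g\in\mc{SR}(\OO)$ does not vanish identically on $\s_{x_0}$. Then $f$ is open at $x_0$ if, and only if, $g(x_0)=0$ and $N(f-c)\not\equiv0$.
\end{theorem}

\begin{proof}
We may assume $f(x_0)=0$. If $x_0$ is real, then $Q(F)\not\equiv0$ because $Q(F)=|f|^2$ on the real axis. By Rouch\'e's theorem, $Q(F-w)$ has a zero tending to $x_0$ as $w\to0$ in $A$. The corresponding sphere shrinks to $x_0$, so lemma~\ref{lem:zero} gives openness.

Now let $x_0=\phi_{J_0}(z_0)$ with $\im z_0>0$. Then $F=\delta^mG$, where $\delta(z)=(z-z_0)(z-\bar z_0)$ and $G$ is the stem function of $g$. Set $a=G(z_0)\neq0$.

Suppose $g(x_0)\neq0$ and take $e\neq0$ orthogonal to the plane $\cc_{J_0}g(x_0)$. For $x\in\cc_J$ near $x_0$, the value $f(x)$ lies in the plane $\cc_Jg(x)$, which does not contain $e$. So no nonzero real multiple of $e$ is attained near $x_0$, and $f$ is not open there.

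From now on $g(x_0)=0$. Thus $Q(a)=0$, $J(a)=J_0$ and $a_1\neq0$. Suppose that $Q(G)\equiv0$ and that $f$ is open at $x_0$. Then $f(\phi_{J_k}(z_k))=t_ka_1$ for some $z_k\to z_0$, $J_k\to J_0$ and real $t_k\neq0$. By lemma~\ref{lem:zero},
\[t_k|a_1|^2=2\,\delta(z_k)^m\langle G(z_k),a_1\rangle,\]
so $\delta(z_k)^m\neq0$ and $t_k\delta(z_k)^{-m}\to2$. By~\eqref{eq:scalar}, $\big(G(z_k)-t_k\delta(z_k)^{-m}a_1\big)_{J_k}=0$. In the limit we get $-2a_1=0$, a contradiction.

Finally, suppose that $Q(G)$ has a zero of finite order $\ell\geq1$ at $z_0$. By the Weierstrass preparation theorem, for $(z,w)$ near $(z_0,0)$,
\[Q(F(z)-w)=U(z,w)\prod_{k=1}^{2m+\ell}(z-z_k(w)),\]
where $U$ is bounded and $z_k(w)\to z_0$ as $w\to0$. For $w\in A\setminus\{0\}$, let $z(w)$ be a root farthest from $z_0$. If $m\geq1$, evaluation at $z=z_0$ gives $|w|^2\leq C|z(w)-z_0|^{2m+\ell}$, whence $\delta(z(w))^{-m}w\to0$. The same limit is trivial if $m=0$. Hence $b(w)=G(z(w))-\delta(z(w))^{-m}w$ tends to $a$, and $Q(b(w))=0$. The points $\phi_{J(b(w))}(z(w))$ therefore tend to $x_0$, and $f$ maps them to $w$.
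\end{proof}

\begin{example}
For $I\in\s$, the polynomial $(x^2+1)(x-I)$ is constant on $\s$. It is open at $I$ and at no other point of $\s$.
\end{example}

As a consequence, assumptions (a) and (b) of~\cite[theorem 5.4]{division} can be dropped.

\begin{corollary}[Minimum modulus principle]
Let $f\in\mc{SR}(\OO)$ and let $x_0$ be a local minimum point of $|f|$ with $c=f(x_0)\neq0$. If $\OO$ is a slice domain, then $f\equiv c$. If $\OO$ is a product domain and $x_0\in\cc_{J_0}$, then $f\equiv c$ on the component of $\OO\cap\cc_{J_0}$ through $x_0$.
\end{corollary}

\begin{proof}
Assume $f$ to be nonconstant. It is not open at $x_0$, so $x_0\notin\rr$. Write $x_0=\phi_{J_0}(z_0)$, $F-c=\delta^mG$ and $a=G(z_0)\neq0$ as before.

Suppose $m\geq1$. For $J$ near $J_0$ and $z\to z_0$,
\[0\leq|f(\phi_J(z))|^2-|c|^2=2\langle c,(\delta(z)^ma)_J\rangle+o(|\delta(z)|^m).\]
As $\delta^m$ takes every argument arbitrarily near $z_0$, we get $\langle c,(\lambda a)_J\rangle=0$ for all $\lambda\in\cc$. In particular, $\langle c,a_1+Ja_2\rangle=0=\langle c,Ja_1-a_2\rangle$. A nonempty open subset of $\s$ affinely spans the space of imaginary elements. Hence $c$ is orthogonal to $Aa_1+Aa_2=A$, which is impossible.

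Thus $m=0$, and $Q(G)\equiv0$ by theorem~\ref{thm:open}. This excludes slice domains. Write $G=G_1+\ii G_2$. For $z$ near $z_0$ and $J=J(G(z))$, the point $\phi_J(z)$ is near $x_0$ and is mapped to $c$, so it is a local minimum point too. Differentiating along its sphere, we find that $c$ is orthogonal to $IG_2(z)$ for all $I\perp\cc_J$. Right multiplication by $G_2(z)$ is a similarity, so $c$ lies in the plane $\cc_JG_2(z)$. This plane has the orthogonal basis $G_1(z),G_2(z)$, whose vectors have equal length. Therefore
\[|\langle G,c\rangle|^2=\tfrac12|c|^2\big(|G_1|^2+|G_2|^2\big)\quad\text{near }z_0.\]
The holomorphic map $G/\langle G,c\rangle$ has constant Hermitian norm, so it is constant. By~\eqref{eq:scalar}, $J(G(z))=J_0$ near $z_0$. Hence $f\equiv c$ near $x_0$ in $\cc_{J_0}$, and the identity principle concludes the proof.
\end{proof}

\section{Sums of zero-free functions}\label{sec:units}

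This section concerns one complex variable. Its goal is proposition~\ref{prop:root}, a local relative of results on entire functions due to Noguchi, Winkelmann and Yamanoi~\cite{nwy} and to Guo, Sun and Wang~\cite{gsw}. We give a direct proof, built on known ideas. Bounding multiple zeros through the common zeros of a function and its derivative goes back to Corvaja and Zannier~\cite{cz}. The use of the ideal generated by two coprime polynomials follows Levin and Wang~\cite{levinwang}. The device for handling nonconstant coefficients is due to Steinmetz~\cite{steinmetz}.

Let $\mc O$ be the ring of germs at $\infty$ of functions holomorphic in some set $\{|z|>R\}$. Let $\mc M\subset\mc O$ be the field of germs with at most a pole at $\infty$. A \emph{unit} is an element of $\mc O^\times$, that is, a germ without zeros. Its \emph{class} is its image in $\Gamma=\mc O^\times/\mc M^\times$, a group that we write additively. If a positive power of $h\in\mc O$ is in $\mc M$, then $h$ has polynomial growth and $h\in\mc M$. So $\Gamma$ is torsion-free, and we fix a total order on it compatible with addition.

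Let $h\neq0$ be meromorphic in some $\{|z|>R\}$. Dividing $h$ by a quotient of Weierstrass products and by a power of $z$, and splitting the Laurent series of the logarithm of the result, we write the germ $h$ as an element of $\mc M^\times$ times a function meromorphic in $\cc$. The Nevanlinna functions $m(\rho,h)$, $N(\rho,h)$ (which counts poles) and $T=m+N$ are thus defined up to $O(\log\rho)$. Up to this error, they have the usual properties~\cite[chapters 1, 2]{hayman}:
\begin{itemize}
\item $T$ and $N$ are subadditive under sums and products, and $T(\rho,h^k)=|k|\,T(\rho,h)$ for $k\in\zz$;
\item $T(\rho,h)=O(\log\rho)$ if $h\in\mc M$, while $T(\rho,h)/\log\rho\to\infty$ otherwise;
\item $m(\rho,h'/h)=O(\log^+T(\rho,h)+\log\rho)$ outside a set of radii of finite measure.
\end{itemize}

To dispose of the excluded radii, fix an ultrafilter $\omega$ on $(1,\infty)$ containing the complement of every set of finite measure. Finitely many units $v_1,\ldots,v_m$, not all in $\mc M$, define a \emph{scale}: with $T(\rho)=\sum_jT(\rho,v_j)$, we set
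\[\tau(h)=\lim_\omega\frac{T(\rho,h)}{T(\rho)},\qquad\nu(h)=\lim_\omega\frac{N(\rho,h)}{T(\rho)}\qquad\text{in }[0,\infty].\]
The meromorphic germs with $\tau(h)=0$ form a field $\ff\supseteq\mc M$. It does not contain all the $v_j$, because $\sum_j\tau(v_j)=1$. Consider the multiplicative group $\mc G=\{h\neq0\,|\,h'/h\in\ff\}$. By the third property above,
\begin{equation}\label{eq:log}
h\neq0,\quad\tau(h)<\infty,\quad\nu(h)=\nu(1/h)=0\qquad\Longrightarrow\qquad h\in\mc G.
\end{equation}
In particular, $\mc G$ contains $\ff^\times$ and the $v_j$, and $\ff$ is closed under differentiation.

\begin{lemma}\label{lem:cosets}
Elements of $\mc G$ from distinct cosets of $\ff^\times$ are linearly independent over $\ff$. A sum of two or more such elements is neither $0$ nor an element of $\mc G$.
\end{lemma}

\begin{proof}
Take a shortest nontrivial relation and absorb its coefficients, so that it reads $\sum_jh_j=0$. Differentiation gives the shorter relation $\sum_{j\geq2}(h_j'/h_j-h_1'/h_1)h_j=0$, which must be trivial. Then $h_2/h_1$ is constant, a contradiction. The second statement follows, since a sum belonging to $\mc G$ would lie in at most one of the cosets involved.
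\end{proof}

We deduce a classical theorem of Borel.

\begin{lemma}\label{lem:borel}
Units of distinct classes are linearly independent over $\mc M$.
\end{lemma}

\begin{proof}
A shortest relation can be written as $v_1+\cdots+v_m=0$, with units of distinct classes and $v_1=1$. In the scale they define, the $v_j$ occupy at least two cosets of $\ff^\times$. By lemma~\ref{lem:cosets}, the terms in each coset add up to $0$. This contradicts minimality.
\end{proof}

The ring $\mc E$ of finite sums of units is therefore graded by $\Gamma$. Each $g\in\mc E$ is uniquely a finite sum $\sum_\gamma g_\gamma$, where $g_\gamma$ is $0$ or a unit of class $\gamma$. If $\gamma$ is the least or the greatest class occurring in $g$, then $(g^2)_{2\gamma}=g_\gamma^2$.

\begin{proposition}\label{prop:root}
If $g\in\mc O$ and $g^2\in\mc E$, then $g\in\mc E$.
\end{proposition}

\begin{proof}
We reduce the statement to the following one.

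\smallskip\noindent{\bf Claim.} {\em Let $v=(v_1,\ldots,v_m)$ be units with $\zz$-independent classes and let $P\neq0$ be a squarefree element of $\mc M[x_1^{\pm1},\ldots,x_m^{\pm1}]$. If $P(v)=Uh^2$, with $U$ a unit and $h\in\mc O$, then $P$ has a single term.}

\smallskip
Indeed, let $g\neq0$ and choose $v$ to represent a basis of the group generated by the classes occurring in $g^2$. Then $g^2=R(v)^2P(v)$ for Laurent polynomials $R,P$ over $\mc M$, with $P$ squarefree. The quotient $h=g/R(v)$ has a holomorphic square, so $h\in\mc O$. By the claim, $h$ is a unit, whence $g=hR(v)\in\mc E$.

We prove the claim by induction on $m$, the case $m=0$ being trivial. We work in the scale defined by $v$. The subgroup $\{\alpha\in\zz^m\,|\,v^\alpha\in\ff\}$ is proper and has torsion-free quotient. After a monomial change of variables, there is thus an $l\geq1$ such that $v_{l+1},\ldots,v_m\in\ff$, while distinct monomials in $v_1,\ldots,v_l$ lie in distinct cosets of $\ff^\times$. By lemma~\ref{lem:cosets}, $v_1,\ldots,v_l$ are algebraically independent over $\ff$.

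Multiplying by a monomial, we may assume that $P$ is a polynomial divisible by no $x_j$. If it does not involve $x_1,\ldots,x_l$, the induction hypothesis applies. Suppose it does; we will reach a contradiction. By lemma~\ref{lem:borel}, $v_{l+1},\ldots,v_m$ are algebraically independent over $\mc M$. Substituting them into $P$, we obtain a polynomial of degree $e\geq1$ in $\ff[x_1,\ldots,x_l]$, still denoted by $P$ and divisible by no variable. It is squarefree over $\mc M(v_{l+1},\ldots,v_m)$ by Gauss's lemma, and hence over $\ff$, the characteristic being $0$. From now on, $v=(v_1,\ldots,v_l)$.

\smallskip\noindent{\bf Step 1.} Define a derivation of $\ff[x_1,\ldots,x_l]$ by
\[\partial(cx^\alpha)=\Big(c'+c\sum_j\alpha_j\,v_j'/v_j\Big)x^\alpha.\]
It does not raise degrees, and $(\partial P)(v)=P(v)'$. The polynomials $P$ and $\partial P$ are coprime. In fact, since $P$ is squarefree, a common irreducible factor $P_1$ would divide $\partial P_1$, so that $\partial P_1\in\ff P_1$ and $P_1(v)\in\mc G$. By lemma~\ref{lem:cosets}, $P_1$ would have a single term, which we have excluded.

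\smallskip\noindent{\bf Step 2.} Let $d$ be a large integer and $M_d=\binom{d+l}{l}$. On pairs of polynomials of degree at most $d-e$, the map $(B,C)\mapsto BP+C\,\partial P$ has kernel $\{(H\,\partial P,-HP)\,|\,\deg H\leq d-2e\}$. Among the products $x^\alpha P$ and $x^\alpha\partial P$ with $|\alpha|\leq d-e$, we can therefore select $M'_d=2M_{d-e}-M_{d-2e}$ polynomials $\varphi_k$ that are independent over $\ff$. Since $M_d-M_d'$ is a second difference of $M_d$, we have $M_d/M_d'=1+O(d^{-2})$.

Let $\Lambda_s\subset\ff$ be the complex span of all products of $s$ coefficients of $P$ and $\partial P$. Its dimension is positive and grows at most polynomially in $s$. So we can choose $s$ with $\dim\Lambda_{s+1}\leq(1+d^{-2})\dim\Lambda_s$. Put
\[a=M_d'\dim\Lambda_s,\qquad b=M_d\dim\Lambda_{s+1}.\]
Let $\psi_1,\ldots,\psi_a$ be the functions $\lambda\varphi_k(v)$, with $\lambda$ running over a basis of $\Lambda_s$. They are independent over $\cc$. They lie in the complex span of the $b$ functions $\mu v^\alpha$, with $\mu$ in a basis of $\Lambda_{s+1}$ and $|\alpha|\leq d$; call these $\chi_1,\ldots,\chi_b$. We have $0\leq(b-a)/a=O(d^{-2})$.

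\smallskip\noindent{\bf Step 3.} The Wronskian $\Theta=\Wr(\psi_1,\ldots,\psi_a)$ is not $0$. It is a complex linear combination of Wronskians of $a$ of the $\chi_k$, and each of these is an element of $\ff$ times the product of the corresponding monomials $v^\alpha$. Let $v^\beta$ be the product of the monomials of all the $\chi_k$. Then $v^{-\beta}\Theta$ is a polynomial over $\ff$ in $v_1^{-1},\ldots,v_l^{-1}$, of degree at most $d(b-a)$. As the $v_j$ are units,
\[\nu(1/\Theta)\leq\tau(v^{-\beta}\Theta)\leq d(b-a)\sum_j\tau(v_j).\]
On the other hand, $h$ divides both $P(v)$ and $P(v)'$ in $\mc O$. Each $\psi_k/h$ is thus the product of an element of $\ff$ and an element of $\mc O$. It follows that $\Theta/h^a=\Wr(\psi_1/h,\ldots,\psi_a/h)$ satisfies $\nu(\Theta/h^a)=0$. Consequently,
\[\nu(1/h)\leq\frac1a\,\nu(1/\Theta)=O(1/d).\]
Letting $d\to\infty$, we get $\nu(1/P(v))=2\nu(1/h)=0$, so $P(v)\in\mc G$ by~\eqref{eq:log}. By lemma~\ref{lem:cosets}, $P$ has a single term. This is the desired contradiction.
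\end{proof}

\section{Exceptional values of slice regular functions}\label{sec:picard}

In this section we sharpen the Casorati-Weierstrass theorem~\cite[theorem 6.7]{division}. Passing to the zero-free functions $Q(F-c)$ and inspecting the extreme terms of a quadratic relation are ideas of~\cite{bw}. Studying the square of the component normal to a hyperplane is an idea of~\cite{renzhao}. The lift $\Phi$ below is also used in~\cite{huluan}.

Let $y\in A$ and let $f$ be slice regular in $U\setminus\s_y$, for a circular neighbourhood $U$ of $\s_y$. We also allow $y=\infty$, in which case $U\setminus\s_y$ is the exterior of a ball. The singularity is \emph{real} if $y\in\rr\cup\{\infty\}$. It is \emph{essential} if the stem function $F$ has an essential singularity at a point $z_0\in\cc\cup\{\infty\}$ corresponding to $y$. This holds whenever $y$ is an essential singularity in the sense of~\cite{division}: otherwise some $\Delta_y^kf$ would extend regularly across $\s_y$, and $y$ would be a pole.

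\begin{definition}
A value $c\in A$ is \emph{exceptional} if $c\notin f(U'\setminus\s_y)$ for some neighbourhood $U'\subseteq U$ of $\s_y$. The set of exceptional values is denoted by $E_f$.
\end{definition}

Any other value is taken infinitely often in every $U'\setminus\s_y$.

If $z_0$ is finite, we use $1/(z-z_0)$ as the new variable. The components of $F$ then belong to $\mc O$, and not all of them belong to $\mc M$. If the singularity is real, then $F$ is still real. Set
\[\Phi=(F,1,Q(F)),\qquad u_w=-2[\Phi,w]\in\mc O\quad(w\in V).\]
Then $q(\Phi)=0$, $u_{p_c}=Q(F-c)$ and $u_{p_\infty}=1$. By lemma~\ref{lem:zero},
\begin{equation}\label{eq:exceptional}
E_f\cup\{\infty\}=\{c\,|\,[\Phi,p_c]\text{ is a unit}\}.
\end{equation}
The map $w\mapsto u_w$ is real linear. By lemma~\ref{lem:borel}, the units among the $u_{p_c}$ therefore have finitely many classes $\gamma_1<\cdots<\gamma_r$. Choose null vectors $w_j$ such that $v_j=u_{w_j}$ is a unit of class $\gamma_j$, and put
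\begin{equation}\label{eq:config}
K=\{w\in V\,|\,u_w=0\},\qquad W_j=\{w\in V\,|\,u_w\in\mc Mv_j\}.
\end{equation}

\begin{theorem}[Great Picard theorem]\label{thm:picard}
At any essential singularity, formula~\eqref{eq:config} defines a configuration whose support is $E_f\cup\{\infty\}$. Each $S(W_j)$ has dimension at most $n-2$, and
\[r+\dim K\leq n+1.\]
In particular, $E_f$ is contained in a union of at most $n+1$ spheres or affine subspaces of codimension at least two, and it has at most $2n-1$ isolated points.
\end{theorem}

\begin{proof}
The first statement follows from lemma~\ref{lem:borel} and from~\eqref{eq:exceptional}.

Suppose $\dim S(W_j)\geq n-1$, so that $W_j$ is Lorentzian of codimension at most one. Decompose $v_j^{-1}\Phi=X+ge$, where $X$ is the orthogonal projection onto $(W_j)_\cc$ and $e$ spans $W_j^\perp$, with $q(e)=1$. (The second term is absent if $W_j=V$.) The components of $X$ are in $\mc M$. Hence $g^2=-q(X)\in\mc M$ and $g\in\mc M$. The components of $F$, being quotients of components of $v_j^{-1}\Phi$, are then in $\mc M$, a contradiction.

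Next, $\dim K\leq n-1$. Otherwise $\dim K^\perp\leq2$, and the zero set of $q$ in $(K^\perp)_\cc$ is contained in two complex lines. Since $\Phi$ takes values in this set and has a component equal to $1$, it would be constant.

Suppose $r+\dim K=n+2$. Then $r\geq3$ and $V=K\oplus\rr w_1\oplus\cdots\oplus\rr w_r$. Let $b_j\in K^\perp$ be the real vectors with $-2[b_j,w_k]=\delta_{jk}$, so that $\Phi=\sum_jv_jb_j$. The component of class $2\gamma_1$ of $q(\Phi)=0$ is $q(b_1)v_1^2$. Thus $b_1$ is a null vector orthogonal to the independent null vectors $w_2,w_3$, which is impossible. This proves $r+\dim K\leq n+1$.

Finally, we apply remark~\ref{rmk:count}. If $K\neq0$, then $r\leq n$ and there are at most $2n-1$ isolated points. If $K=0$, there are at most $n+1$.
\end{proof}

To produce examples, the construction can be reversed.

\begin{remark}\label{rmk:reverse}
Let $\Phi:\cc\to V_\cc$ be holomorphic, with $q(\Phi)=0$, and suppose that $[\Phi,p_\infty]$ is a unit. Then $\Phi$ is a unit times a germ $(F,1,Q(F))$. For nonreal $z_0$, the map $F(1/(z-z_0))$, defined near $z_0$ and extended by reflection near $\bar z_0$, is a stem function. If $\Phi$ is real, one may also take $z_0\in\rr$, or use $F$ itself near $\infty$. In all cases~\eqref{eq:exceptional} holds. The singularity is essential as soon as some $[\Phi,w]$ is neither $0$ nor a unit.
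\end{remark}

The first example attains the dimension $n-2$. It also shows that the big Picard theorem of~\cite[theorem 4.2]{bw} does not extend to nonreal singularities. That its proof depends on reality was already noted in~\cite[\S3]{bw}.

\begin{example}
Let $F(z)=e^z(e_1+\ii e_2)+\ii e_3$. For $c=\sum_kc_ke_k\in A$,
\[Q(F-c)=-2(c_1+\ii c_2)e^z+\big(|c|^2-1-2\ii c_3\big).\]
This is a unit precisely when exactly one of the two coefficients vanishes. So $E_f$ is the symmetric difference of the subspace $\{c_1=c_2=0\}$ and the sphere $\{c_3=0,\ |c|=1\}$. It contains $0,e_1,e_2,2e_3,\ldots,2e_n$, so it lies in no affine hyperplane.
\end{example}

The second example has exactly $2n-1$ exceptional values.

\begin{example}
On $\rr^n$, with coordinates $\xi_0,\ldots,\xi_{n-1}$, consider
\[q_0(\xi)=\sum_{j=0}^{n-2}\binom{n-2}{j}(\xi_{j+1}-\xi_j)^2+\varepsilon(\xi_0\xi_2-\xi_1^2).\]
For small $\varepsilon>0$, this form is positive definite on each hyperplane $\{\xi_j=0\}$, because it is so for $\varepsilon=0$. It vanishes at $(1,\ldots,1)$, where its gradient does not. Hence it has signature $(n-1,1)$, and the line $L_j$ that is $q_0$-orthogonal to $\{\xi_j=0\}$ is timelike. Moreover,
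\[q_0(1,t,\ldots,t^{n-1})=h(t)^2,\qquad h(t)=(t-1)(1+t^2)^{n/2-1}.\]
Identify $V$ isometrically with $\rr^n\oplus\rr\oplus\rr$, endowed with $q_0(\xi)+s_1^2+s_2^2$, and let $K$ be the last axis. The curve
\[\Phi(z)=\big((1,t,\ldots,t^{n-1}),\ \ii h(t),\ 0\big),\qquad t=e^z,\]
satisfies $q(\Phi)=0$. For $w=(\xi,s_1,s_2)$ we have $[\Phi,w]=P_\xi(t)+\ii s_1h(t)$, where $P_\xi$ is a real polynomial. This is a unit if, and only if, it is a nonzero monomial in $t$; that is, if $s_1=0$ and $\xi\in L_j\setminus\{0\}$ for some $j$. The null lines with this property form the $n$ disjoint pairs $S(K+L_j)$. Choosing the isometry so that one of these $2n$ points is $\infty$, we obtain a nonreal essential singularity at which $E_f$ has exactly $2n-1$ elements.
\end{example}

Real singularities are more rigid.

\begin{proposition}\label{prop:real}
At a real essential singularity, the configuration~\eqref{eq:config} is spacelike. If $E_f$ has at least two elements, then its dimension is at most $n$.
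\end{proposition}

\begin{proof}
For large real $t$, the vector $\Phi(t)$ is real, null and orthogonal to $K$. So $K$ contains no timelike vector. It contains no null vector either, since $F$ is not constant. Thus $K$ is spacelike.

Let $E_f$ have at least two elements, so that $W=\sum_jW_j$ is Lorentzian, and suppose $\dim W\geq n+1$. Write $\Phi=X+ge$, with $X$ in $W_\cc$, $e\in W^\perp$ and $q(e)=1$. (Again, the second term is absent if $W=V$.) The components of $X$ lie in $\mc E$ and only involve the classes $\gamma_j$. As $g^2=-q(X)$, proposition~\ref{prop:root} gives $g\in\mc E$. We can thus decompose $\Phi=\sum_\gamma\Phi_\gamma$ according to classes.

Let $\gamma_-$ and $\gamma_+$ be the least and the greatest class occurring in $\Phi$. They are distinct, since the singularity is essential. The components of classes $2\gamma_\pm$ in $q(\Phi)=0$ give $q(\Phi_{\gamma_\pm})=0$.

The involution $h\mapsto h^*$ induces an automorphism of $\Gamma$, which fixes each $\gamma_j$ because $v_j$ is real. If $\gamma_\pm$ is not one of the $\gamma_j$, then it is an extreme class of $g$. In that case $2\gamma_\pm$ occurs in $g^2=-q(X)$, so it has the form $\gamma_j+\gamma_k$. Since $\Gamma$ is torsion-free, the automorphism fixes $\gamma_\pm$ in either case. From $\Phi^*=\Phi$ we conclude that both maps $\Phi_{\gamma_\pm}$ are real. Evaluating them at a large real point, we obtain null vectors $\xi_\pm\in V$.

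For $c\in E_f\cup\{\infty\}$, the unit $[\Phi,p_c]$ has a single class. Hence $p_c$ is orthogonal, and so proportional, to $\xi_-$ or to $\xi_+$. Thus $E_f\cup\{\infty\}$ has at most two elements, a contradiction.
\end{proof}

\section{Images of entire slice regular functions}\label{sec:entire}

We now show that the restrictions found at real singularities are the only ones, and we derive the corresponding statement for entire functions. The difficulty is to build a function that omits the prescribed values and no others. This is the purpose of the next lemma, which develops the trigonometric example of~\cite[proposition 5.1]{bw}.

\begin{lemma}\label{lem:twist}
Let $W\subset V$ be Lorentzian, of codimension $k\geq2$. Let $X:\cc\to W_\cc$ be a real holomorphic map with timelike values on $\rr$. Then there is a real holomorphic map $Y:\cc\to(W^\perp)_\cc$ such that $q(X+Y)=0$ and such that, for all $w\in V\setminus W$, the germ $[X+Y,w]$ is neither $0$ nor a unit.
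\end{lemma}

\begin{proof}
The entire function $-q(X)$ is positive on $\rr$. Let $B_0$ be an entire function whose zeros are those of $q(X)$ in the upper half-plane, with the same multiplicities. Then $-q(X)=B_0B_0^*e^{2\psi}$ with $\psi$ real and entire. Multiplying $B_0e^\psi$ by a constant of modulus $1$, we get an entire $B$ with $BB^*=-q(X)$ and $B(0)>0$. Take an orthonormal basis $\eta_1,\ldots,\eta_k$ of $W^\perp$ and set
\[Y_0=\frac{B+B^*}{2}\,\eta_1+\frac{B-B^*}{2\ii}\,\eta_2.\]
Then $Y_0$ is real, $q(Y_0)=-q(X)$ and $Y_0(0)=B(0)\eta_1$.

Let $R_j(\zeta)$ be the rotation by $\zeta$ in the plane of $\eta_j,\eta_{j+1}$, and let $R(\zeta)=R_{k-1}(\zeta)\cdots R_1(\zeta)$. The coordinates of $R(\zeta)\eta_1$ are
\[\cos\zeta,\quad\sin\zeta\cos\zeta,\quad\ldots,\quad\sin^{k-2}\zeta\cos\zeta,\quad\sin^{k-1}\zeta.\]
Together with the constant $1$, these functions are linearly independent. For $w\in V\setminus W$, write
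\[[X(z)+R(\zeta)Y_0(z),w]=\sum_{|j|<k}c_j(z)e^{\ii j\zeta},\]
where the $c_j$ are linear combinations of the components of $X$ and $Y_0$. At $z=0$ this is a nonconstant trigonometric polynomial, real for real $\zeta$. So at least two of the $c_j$ are not identically zero.

Let $\sigma_l$ be the sum of the moduli of the $l$-th Taylor coefficients of the components of $X$ and $Y_0$. Define
\[\theta(z)=z+\sum_{l\geq1}2^l\sigma_lz^l,\qquad v=e^{\ii\theta},\qquad Y=R(\theta)Y_0.\]
Then $Y$ is real and entire, $q(X+Y)=0$, and $v$ is a unit outside $\mc M$. Since $\im\theta$ has mean zero on circles centred at $0$, for $l\geq1$ we have
\[2^l\sigma_l\rho^l\leq\frac1\pi\int_0^{2\pi}|\im\theta(\rho e^{\ii t})|\,dt=4\,m(\rho,v).\]
The components of $X$ and $Y_0$ are therefore bounded by $\sigma_0+4m(\rho,v)$ on $|z|=\rho$. Hence all the $c_j$ belong to the field $\ff$ of the scale defined by $v$. By lemma~\ref{lem:cosets}, $[X+Y,w]=\sum_jc_jv^j$ is neither $0$ nor in $\mc G$. By~\eqref{eq:log}, it is not a unit.
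\end{proof}

\begin{theorem}\label{thm:classification}
Let $E\subseteq A$.
\begin{enumerate}
\item There is a nonconstant entire slice regular function $f$ with $f(A)=A\setminus E$ if, and only if, $E\cup\{\infty\}$ is the support of a simple spacelike configuration of dimension at most $n$.
\item Let $y\in\rr\cup\{\infty\}$. There is a slice regular function $f$ with an essential singularity at $y$ and with $E_f=E$ if, and only if, $E\cup\{\infty\}$ is the support of a spacelike configuration of dimension at most $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove that the conditions are necessary. If $E$ has at most one element, take $K=0$ and the lines $\rr p_c$ with $c\in E\cup\{\infty\}$. So let $E$ have at least two elements. In case {\it 2}, it suffices to apply theorem~\ref{thm:picard} and proposition~\ref{prop:real}.

In case {\it 1}, $F$ is not a polynomial, for otherwise each $Q(F-c)$ would be a nonconstant polynomial and $E$ would be empty. Thus $\infty$ is an essential singularity, with $E\subseteq E_f$, and the configuration~\eqref{eq:config} is spacelike of dimension at most $n$. Retain only the indices $j$ for which $S(W_j)$ meets $E\cup\{\infty\}$, and choose $w_j$ to represent a point of this intersection. Then $u_{w_j}$ has no zeros in $\cc$. For any null $w\in W_j$, the quotient $u_w/u_{w_j}$ is a real entire function in $\mc M^\times$, hence a nonzero real polynomial. It has no zeros exactly when it is constant, that is, when $w\in K+\rr w_j$. By lemma~\ref{lem:zero}, $E\cup\{\infty\}$ is the support of the simple configuration formed by $K$ and the spaces $K+\rr w_j$.

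We turn to sufficiency. If $E=\emptyset$, take $F(z)=\sin z$: for all $c$, the function $Q(F-c)=(\sin z-\re c)^2+|\im c|^2$ has infinitely many zeros. Otherwise, let $(K;W_1,\ldots,W_r)$ be a spacelike configuration of dimension at most $n$ with support $E\cup\{\infty\}$. The space $W=\sum_jW_j$ contains two null lines, so it is Lorentzian. Since $K$ is spacelike, $L=W\cap K^\perp$ is Lorentzian too, and $[\cdot,\cdot]$ identifies $L$ with the dual of $W/K=\bigoplus_jW_j/K$. Accordingly, $L=\bigoplus_jL_j$, where $L_j$ is dual to $W_j/K$ and orthogonal to $W_k$ for all $k\neq j$.

Choose a timelike vector $\xi=\sum_j\xi_{j,0}\in L$, with $\xi_{j,0}\in L_j$. No $\xi_{j,0}$ vanishes, because $\xi$ is not orthogonal to the null vectors of $W_j$. Complete $\xi_{j,0}$ to a basis $\xi_{j,0},\ldots,\xi_{j,d_j}$ of $L_j$, let $d=\max_jd_j$ and set
\[X(z)=\sum_{j=1}^re^{j\varepsilon\sin z}\Big((1+z^2)^d\,\xi_{j,0}+\varepsilon\sum_{l=1}^{d_j}(1+z^2)^{d-l}\,\xi_{j,l}\Big).\]
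As $\varepsilon\to0$, we have $(1+t^2)^{-d}X(t)\to\xi$ uniformly on $\rr$. Fix $\varepsilon>0$ such that $X$ is timelike on $\rr$, and let $\Phi=X+Y$ be given by lemma~\ref{lem:twist}.

For $w\notin W$, the germ $[\Phi,w]$ is neither $0$ nor a unit. For $w\in W$,
\[[\Phi,w]=[X,w]=\sum_jP_j(z)\,e^{j\varepsilon\sin z},\]
where the polynomial $P_j$ is zero exactly when the component of $w+K$ in $W_j/K$ is zero. The exponentials have distinct classes. By lemma~\ref{lem:borel}, $[\Phi,w]$ is a unit if, and only if, $w\in W_j\setminus K$ for some $j$. Remark~\ref{rmk:reverse} now provides the function required in case {\it 2}.

If the configuration is simple, then $d=0$ and the $P_j$ are constants. So $[\Phi,p_c]$ has no zeros in $\cc$ for $c\in E\cup\{\infty\}$, while it has zeros for all other $c$. Dividing $\Phi$ by $-2[\Phi,p_\infty]$, we obtain $(F,1,Q(F))$ with $F$ real, entire and nonconstant. By lemma~\ref{lem:zero}, the function induced by $F$ has image $A\setminus E$.
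\end{proof}

For $A=\hh$, the first statement of the next corollary is due to~\cite{renzhao} in one direction and to~\cite{bw} in the other.

\begin{corollary}
A subset of $A$ is disjoint from the image of some nonconstant entire slice regular function if, and only if, it lies in an affine subspace of dimension $n-2$. The exceptional set at a real essential singularity also lies in such a subspace. The exceptional set at such a singularity, like the complement of the image of a nonconstant entire function, has at most $2n-3$ isolated points.
\end{corollary}

\begin{proof}
In theorem~\ref{thm:classification} we have $E\cup\{\infty\}\subseteq S(W)$ with $\dim W\leq n$. Conversely, an affine subspace of dimension $n-2$, with $\infty$ added, equals $S(W)$ for a Lorentzian $W$ of dimension $n$. It is the support of $(K;W)$ for any spacelike hyperplane $K$ of $W$. The last statement follows from remark~\ref{rmk:count}, since $\dim W\leq n$ and since $r\leq n-1$ when $K\neq0$.
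\end{proof}

In particular, an octonionic entire function omitting eight affinely independent values is constant, while any seven values can be omitted by a nonconstant one. The bound $2n-3$ is attained, as we now see.

\begin{example}
The line $K=\rr(0,1,-1)$ is spacelike, and the vectors $p_\infty,p_{2e_1},\ldots,p_{2e_{n-2}}$ are independent modulo $K$. They define a simple configuration of dimension $n$. Since $p_0-p_\infty$ and $4p_{e_j/2}-p_{2e_j}$ lie in $K$, there is an entire function whose image is exactly
\[A\setminus\{0,\ 2e_1,\ \tfrac12e_1,\ \ldots,\ 2e_{n-2},\ \tfrac12e_{n-2}\}.\]
It omits $5$ values if $A=\hh$ and $13$ values if $A=\oo$.
\end{example}

Over the quaternions, theorem~\ref{thm:classification} can be restated in terms of plane geometry.

\begin{corollary}
A set $E\subseteq\hh$ is the complement of the image of a nonconstant entire slice regular function if, and only if, it lies in an affine $2$-plane $\Pi$ and it is one of the following:
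\begin{enumerate}
\item the plane $\Pi$;
\item a line, a circle, or the disjoint union of a line with a point or with a circle;
\item a set of at most three points;
\item a set of four or five points, not all collinear, such that $E\cup\{\infty\}$ consists of three orbits of the reflection in a line or circle of $\Pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $E\neq\emptyset$. We work in the Lorentzian $4$-space corresponding to $\Pi\cup\{\infty\}$, chosen to contain the configuration, and we regard lines as circles through $\infty$. In a simple spacelike configuration with $k=\dim K$ we have $r\leq4-k$. The sets $S(W_j)$ are disjoint, and each is a point or a sphere of dimension $k-1$. So $k=3$ gives case {\it 1}, $k=2$ gives case {\it 2} or {\it 3}, and $k=0$ gives case {\it 3}. For $k=1$, the $S(W_j)$ are orbits of the orthogonal reflection along $K$, which acts on $\Pi\cup\{\infty\}$ as the reflection in a circle. If $E$ has more than three points, then $r=3$ and the null vectors of the support span the $4$-space. This means that $E$ is not collinear, and we are in case {\it 4}.

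Conversely, the last argument can be reversed, so every set in case {\it 4} occurs. The plane, or a single circle through $\infty$, is the support of $(K;W_1)$ with $K$ a spacelike hyperplane of $W_1$. For disjoint circles $S(W_1),S(W_2)$, take $K=W_1\cap W_2$. For a circle $S(W_1)$ and a point $c$ off it, take $K=W_1\cap p_c^\perp$ and $W_2=K+\rr p_c$. In both situations $K$ is a plane without null vectors, so it is spacelike. Up to three affinely independent points are obtained with $K=0$. Finally, let $a,b,c$ be collinear, in this order. The inversion with centre $a$ and squared radius $|b-a||c-a|$ exchanges $a$ with $\infty$ and $b$ with $c$. This gives a configuration with $k=1$ and $r=2$.
\end{proof}

\end{document}
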